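\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{change}
\allowdisplaybreaks

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Kp}{{\rm K}(\p)}
\newcommand{\Kl}[1]{{\rm Kl}(\p^{#1})}
\newcommand{\val}{{\rm val}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\cInd}{\text{\rm c-Ind}}
\newcommand{\trace}{{\rm tr\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}[1][Proof]{\par\vspace{1ex}\noindent\emph{#1.}\hspace{0.5em}}
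  {\qed\par\vspace{2ex}}
\newenvironment{bsmallmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}

\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\begin{center}
{\bf\Large A Short Proof of the Dimension Formula for Klingen Vectors\\[0.5ex]
in Depth Zero Supercuspidals of $\GSp(4)$}

\vspace{3ex}
\begin{minipage}{80ex}
\small\textbf{Abstract.} Let $\pi$ be an irreducible supercuspidal representation of depth zero of $\GSp(4)$ over a $p$-adic field. We give a short proof, valid for every $p$, of Cohen's formula for the dimension of the space of Klingen vectors of level $\p^n$ in $\pi$. Mackey's formula for this dimension telescopes, and what remains is mainly a count of orbits in the tree of $\PGL(2)$.
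\end{minipage}
\vspace{3ex}
\end{center}

\section{Introduction}

We consider the problem of counting the vectors fixed by a Klingen congruence subgroup $\Kl{n}$ in a representation $\pi$ of $p$-adic $\GSp(4)$. Local counts of this kind enter dimension formulas for Siegel cusp forms; the level $4$ formulas of \cite{RSY}, for instance, use the level $\p^2$ results of \cite{Yi}. When $\pi$ is supercuspidal of depth zero, Cohen \cite{Co} found $\dim\pi^{\Kl{n}}$ for every $n$. His proof, the only earlier one we know, determines every double coset that supports a fixed vector, along with a subgroup of $\GSp(4,\Fq)$ attached to it. There are eight families of such cosets, and the last depends on four valuations and a unit.

Here we obtain the same formula without that classification. For generic $\pi$ with unramified central character and $n\geq1$, we show that
$$\dim\pi^{\Kl{n}}=b_n-n(n+3)+\kappa\left\lfloor\frac{n-1}{2}\right\rfloor,\qquad
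\sum_{n\geq0}b_nx^n=\frac{(1+x^2)(1+x+x^2)^2}{(1-x)^2(1-qx^4)}.$$
The number $b_n$ is the corresponding dimension for an unramified principal series, and $\kappa\in\{0,2\}$ depends on $\pi$. The Cartan decomposition expresses $\dim\pi^{\Kl{n}}$ as a sum of terms $d(i,j)$ with $i,j\geq0$. The key point is that for $j\geq1$ each term is a difference $\eps(i,j+1)-\eps(i,j)$ of orbit counts. These terms therefore never have to be evaluated individually.

Several ingredients come from earlier work. We start from Mackey's formula as in \cite{Co}. It is observed there, as a consequence of the classification, that the relevant finite groups all contain a long root subgroup; we prove a sharper statement directly and base the argument on it. Parts a) and c) of Proposition~\ref{finite} also appear in \cite{Co}, where they are read off from character tables. We reprove them, and assume no result of that paper. Comparing a supercuspidal with a principal series on a maximal compact subgroup goes back to Casselman \cite{Cas} for $\GL(2)$. Nevins \cite{Ne} showed for split simply connected groups that, under suitable hypotheses, the two restrictions share infinitely many components. Equation \eqref{kirillov} is Gelfand's mirabolic argument \cite{Ge}, whose $p$-adic form is applied to $\GSp(4)$ in \cite{RS}. Lemma~\ref{tree} includes a local version of the classical count of cusps of a modular curve.

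Section 2 fixes notation. Section 3 disposes of the representations induced from the normalizer of the paramodular group. Section 4 treats those induced from $Z\,\GSp(4,\OF)$: we telescope the sum, count the orbits that remain, and then supply the facts needed about $\GSp(4,\Fq)$. The dimension formula is Theorem~\ref{main}.

\section{Setup}

Throughout, $F/\Q_p$ is a finite extension, $\OF$ is its valuation ring, $\p=\varpi\OF$ is the maximal ideal, and $\OF/\p=\Fq$. Let $G=\GSp(4,F)$ be the similitude group of the form
$$\langle v,w\rangle=v_1w_4+v_2w_3-v_3w_2-v_4w_1$$
on column vectors, with standard basis $e_1,\dots,e_4$. Put $K=\GSp(4,\OF)$ and $\bar G=\GSp(4,\Fq)$. We write $Z$ for the center of either $G$ or $\bar G$. For $n\geq1$ the group $K$ acts transitively on
$$X=\PP^3(\OF/\p^n),$$
the set of primitive vectors modulo $\p^n$ and unit scalars, and $\Kl{n}$ is the stabilizer of $[e_1]$. We set $\Kl{0}=K$. For a subgroup $H\subset K$, let $\nu(H)$ be the number of $H$-orbits on $X$.

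We will use the transvections $u_w(c)$ and the unipotent elements $S(a,b,c)$ defined by
\begin{align*}
u_w(c)v&=v+c\langle w,v\rangle w,\\
S(a,b,c)v&=(v_1,\ v_2+av_1,\ v_3+bv_1,\ v_4+cv_1+bv_2-av_3).
\end{align*}
For $w\in\Fq^4$ let $U_w=\{u_w(c):c\in\Fq\}\subset\bar G$.

The paramodular group $\Kp$ consists of the $g\in G$ with unit multiplier such that $g_{14}\in\p^{-1}$, the entries $g_{21},g_{31},g_{41},g_{42},g_{43}$ lie in $\p$, and the other entries lie in $\OF$. Its reductive quotient is the group of pairs in $\GL(2,\Fq)^2$ with equal determinants, the quotient map being
$$g\mapsto\left(\begin{bsmallmatrix}g_{11}&\varpi g_{14}\\ \varpi^{-1}g_{41}&g_{44}\end{bsmallmatrix},
\begin{bsmallmatrix}g_{22}&g_{23}\\ g_{32}&g_{33}\end{bsmallmatrix}\right)\bmod\p.$$
By \cite{MP}, an irreducible supercuspidal representation of $G$ of depth zero has the form $\cInd_{N_G(\Kp)}^G(\tau)$ or $\cInd_{ZK}^G(\sigma)$. Here $\tau|_{\Kp}$ is inflated from a cuspidal representation of this quotient, and $\sigma|_K$ is inflated from an irreducible cuspidal representation of $\bar G$, also called $\sigma$. The generic ones are those of the second form with $\sigma$ generic \cite[\S6.1]{DR}.

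\section{Klingen vectors for \texorpdfstring{$\pi=\cInd_{N_G(\Kp)}^G(\tau)$}{the paramodular case}}

\begin{theorem}\label{paramodular}
If $\pi=\cInd_{N_G(\Kp)}^G(\tau)$, then $\pi^{\Kl{n}}=0$ for every $n\geq0$.
\end{theorem}

\begin{proof}
The value at $g$ of a function in $\pi^{\Kl{n}}$ is fixed by $\Kp\cap g\Kl{n}g^{-1}$. We show that this group fixes no nonzero vector of $\tau$. By the affine Bruhat decomposition we may take $g=tk$ with $t=\diag(t_1,\dots,t_4)$ and $k\in K$. Monomial matrices in $\Kp$ allow us to replace $a=\val(t_1/t_4)$ by $-2-a$, and $b=\val(t_2/t_3)$ by $-b$. So assume $a\leq-1$ and $b\leq0$.

Choose a nonzero $w=xe_1+ye_2$ orthogonal to $ge_1$. The matrix $u_w(c)$ is block upper unipotent, with upper right block $c\begin{bsmallmatrix}xy&x^2\\y^2&xy\end{bsmallmatrix}$. Let $c$ range over the elements of $F$ with $\varpi cx^2,\,cy^2\in\OF$. Then $u_w(c)$ lies in $\Kp$ and in $tKt^{-1}$. It fixes $ge_1$, so it lies in $g\Kl{n}g^{-1}$. Since $\varpi x^2$ and $y^2$ have different valuations, these elements map onto the upper unipotent subgroup of one factor of the reductive quotient, and trivially to the other factor. Cuspidality of $\tau$ finishes the proof.
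\end{proof}

A similar parity argument is used for Siegel congruence subgroups in \cite{Co2}.

\section{Klingen vectors for \texorpdfstring{$\pi=\cInd_{ZK}^G(\sigma)$}{the hyperspecial case}}

Fix $n\geq1$. As $\Kl{n}$ contains the unit scalars, we may assume that the center of $\bar G$ acts trivially on $\sigma$. The matrices
$$t_{i,j}=\diag(\varpi^{i+j},\varpi^j,1,\varpi^{-i}),\qquad i,j\geq0,$$
represent $ZK\backslash G/K$. The group $K_{i,j}=K\cap t_{i,j}^{-1}Kt_{i,j}$ consists of the $g\in K$ with
$$g_{21},g_{43}\in\p^i,\qquad g_{32}\in\p^j,\qquad g_{31},g_{42}\in\p^{i+j},\qquad g_{41}\in\p^{2i+j}.$$
Define $\rho_{i,j}:K_{i,j}\to\bar G$ by $\rho_{i,j}(g)=t_{i,j}gt_{i,j}^{-1}\bmod\p$. Given $i,j$ and $x\in X$, let $R_x\subset\bar G$ be the image under $\rho_{i,j}$ of the stabilizer of $x$ in $K_{i,j}$. The double coset $ZKt_{i,j}k\Kl{n}$, for $k\in K$, corresponds to the $K_{i,j}$-orbit of $k[e_1]$. Mackey's formula therefore reads
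\begin{equation}\label{mackey}
\dim\pi^{\Kl{n}}=\sum_{i,j\geq0}d(i,j),\qquad d(i,j)=\sum_{x\in K_{i,j}\backslash X}\dim\sigma^{R_x}.
\end{equation}

In $\bar G$, let $P=MN$ be the stabilizer of the Lagrangian plane $\Lambda=\Fq e_3+\Fq e_4$, and let $Q=LU_Q$ be the stabilizer of the line $\Fq e_4$. The Levi factors $M$ and $L$ are taken block diagonal, and $L_1\subset L$ is the copy of $\SL(2,\Fq)$ acting on $e_2,e_3$. The group $N$ is generated by the $U_w$ with $w\in\Lambda$, because symmetric $2\times2$ matrices are spanned by those of rank one. Writing $\C[\,\cdot\,]$ for a permutation representation and $\mathbf 1$ for the trivial one, define the virtual representation
$$\eta=\C[\PP(\Lambda)]-2\cdot\mathbf 1$$
of $P$. Dimensions of fixed spaces are extended to virtual representations by linearity.

The generic cuspidal irreducible representations of $\bar G$ come in two types, recalled in \S\ref{characters}. Those of \emph{type I} have dimension $(q^2-1)^2$, and those of \emph{type II} have dimension $(q-1)^2(q^2+1)$. The next proposition contains all that we need about $\sigma$ beyond cuspidality. It is proved in \S\ref{characters}.

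\begin{proposition}\label{finite}
a) We have $\sigma^{L_1U_{e_4}}=0$. If $\sigma$ is nongeneric, then $\sigma^{U_w}=0$ for all $w\neq0$.

b) Let $\sigma$ be generic and let $R$ be a subgroup of $P$. Suppose that $R\supset N$, or that $R$ stabilizes a line $\Fq w\subset\Lambda$ and contains $U_w$. Then
$$\dim\sigma^R=\dim(\C[P/M]\otimes\eta)^R-\dim\eta^R.$$

c) The dimension of $\sigma^L$ is $0$ for type I and $2$ for type II.
\end{proposition}

\subsection{Telescoping the sum}

\begin{lemma}\label{transvections}
Let $E\subset\OF^4$ be the span of $e_3,e_4$ if $j\geq1$, the span of $e_2,e_3,e_4$ if $j=0<i$, and all of $\OF^4$ if $i=j=0$. For $x=[v]\in X$ put
$$\mathcal L=\{w\in\OF^4:\langle w,v\rangle\in\p^n\},$$
and let $W_x$ be the image of $t_{i,j}\mathcal L\cap\OF^4$ in $\Fq^4$. Then $W_x$ is an $R_x$-stable subspace of $E/\p E$ of codimension at most one, and $U_w\subset R_x$ for all $w\in W_x$.
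\end{lemma}

\begin{proof}
Write $t=t_{i,j}$. The stabilizer of $x$ in $K$ preserves $\mathcal L$, so $R_x$ preserves $W_x$. This stabilizer contains $t^{-1}u_{tw}(c)t=u_w(\varpi^jc)$ for $w\in\mathcal L$ and $c\in\OF$, which gives the last claim. Finally, $E\subset t\OF^4\cap\OF^4\subset E+\p\OF^4$. The vectors of $E$ orthogonal to $tv$ lie in $t\mathcal L$, and they form a direct summand of $E$ of corank at most one.
\end{proof}

In particular $W_x\neq0$. Proposition~\ref{finite}a) and Theorem~\ref{paramodular} now give the vanishing result of \cite{Co}.

\begin{corollary}
A nongeneric irreducible supercuspidal representation of $G$ of depth zero has no nonzero Klingen vector of any level.
\end{corollary}

From now on $\sigma$ is generic. We first evaluate the terms with $j=0$.

\begin{lemma}\label{wall}
We have $d(i,0)=\dim\sigma^L$ if $0<2i<n$, and $d(i,0)=0$ otherwise.
\end{lemma}

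\begin{proof}
If $i=0$ then $R_x$ is a proper parabolic subgroup, so $\sigma^{R_x}=0$. Let $i\geq1$, and suppose $x=[v]$ has $\sigma^{R_x}\neq0$. By Lemma~\ref{transvections}, $W_x$ is a subspace of $e_4^\perp$ of dimension at least two. If it contained $e_4$ it would contain a Lagrangian plane, and $R_x$ would contain a conjugate of $N$. So $e_4\notin W_x$. Thus no vector in $\varpi^ie_4+\OF e_1+\p e_2+\p e_3$ is orthogonal to $v$, that is,
$$\varpi^iv_1\notin\p v_2+\p v_3+\OF v_4.$$
Hence we may take $v_1=1$, with $v_2,v_3\in\p^i$. After applying $S(-v_2,-v_3,0)\in K_{i,0}$ we have $x=[1:0:0:z]$, and so $R_x\supset L_1$.

Suppose $z\notin\p^{2i}$ or $2i\geq n$. For each $c\in\p^{2i}$ there is then an $r\in1+\p$ with $z+c\equiv rz\bmod\p^n$, and $\diag(r,r,1,1)S(0,0,c)$ fixes $x$. This gives $R_x\supset L_1U_{e_4}$, contrary to Proposition~\ref{finite}a). So $2i<n$, and $S(0,0,-z)\in K_{i,0}$ carries $x$ to $[e_1]$. Conversely, if $0<2i<n$ then $R_{[e_1]}=\rho_{i,0}(\Kl{n})=L$.
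\end{proof}

Now let $j\geq1$. Then $N\subset\rho_{i,j}(K_{i,j})\subset P$, so $K_{i,j}$ acts on $\PP(\Lambda)$. Define
$$\eps(i,j)=\sum_{x\in K_{i,j}\backslash X}\dim\eta^{R_x}
=\bigl|K_{i,j}\backslash(X\times\PP(\Lambda))\bigr|-2\nu(K_{i,j}).$$
Let $K'_{i,j}\subset K_{i,j}$ be the stabilizer of the line $\Fq e_3$. It is cut out by the condition $g_{43}\in\p^{i+1}$, or equivalently $g_{21}\in\p^{i+1}$. The action on $\PP(\Lambda)$ is transitive if $i=0$. If $i\geq1$ it fixes $\Fq e_4$, and the $S(a,0,0)$ with $a\in\p^i$ permute the other lines transitively. Therefore
\begin{equation}\label{eps}
\eps(0,j)=\nu(K'_{0,j})-2\nu(K_{0,j}),\qquad
\eps(i,j)=\nu(K'_{i,j})-\nu(K_{i,j})\quad(i\geq1).
\end{equation}

Let $H_i$ be the group of $g\in K$ with $g_{21}\in\p^i$ whose lower left $2\times2$ block is zero, and let $H_\infty$ be the upper triangular subgroup of $K$. Put
$$s_n=\nu(H_0),\qquad b_n=\nu(H_\infty),\qquad s_0=b_0=1.$$

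\begin{proposition}\label{telescope}
For $j\geq1$ we have $d(i,j)=\eps(i,j+1)-\eps(i,j)$. Consequently
$$\sum_{i\geq0}\sum_{j\geq1}d(i,j)=b_n-2s_n-\sum_{i\geq0}\eps(i,1).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{transvections}, $W_x$ is either $\Lambda$ or a line in $\Lambda$, and Proposition~\ref{finite}b) applies to every $R_x$. Summing over $x$ gives
$$d(i,j)+\eps(i,j)=\bigl|K_{i,j}\backslash(X\times\PP(\Lambda)\times P/M)\bigr|
-2\bigl|K_{i,j}\backslash(X\times P/M)\bigr|.$$
The group $K_{i,j}$ is transitive on $P/M$, with stabilizer $\rho_{i,j}^{-1}(M)=K_{i,j+1}$. On this stabilizer, $\rho_{i,j}$ and $\rho_{i,j+1}$ induce the same action on $\Lambda$. So the right side equals $\eps(i,j+1)$.

For $j\geq n$, the groups $K_{i,j}$ and $K'_{i,j}$ have the same reductions modulo $\p^n$ as $H_i$ and $H_{i+1}$, respectively. Hence $\eps(i,j)$ is constant for $j\geq n$, and $\sum_{j\geq1}d(i,j)=\eps(i,n)-\eps(i,1)$. Since $\nu(H_i)=b_n$ for $i\geq n$, a second telescoping gives
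$$\sum_{i\geq0}\eps(i,n)=\nu(H_1)-2\nu(H_0)+\sum_{i\geq1}\bigl(\nu(H_{i+1})-\nu(H_i)\bigr)=b_n-2s_n,$$
as required.
\end{proof}

\subsection{Counting orbits}

It remains to find $\eps(i,1)$, $s_n$ and $b_n$. None of them involves $\sigma$.

\begin{lemma}\label{boundary}
We have $\eps(i,1)=2\min(i+1,n-i)$ if $0<i<n$, and $\eps(i,1)=0$ otherwise.
\end{lemma}

\begin{proof}
Write $J=K_{i,1}$ and $J'=K'_{i,1}$. If $i=0$, these are the preimages in $K$ of a Siegel parabolic and a Borel subgroup of $\bar G$. Their orbits can be counted in $\PP^3(\Fq)$, and $\eps(0,1)=4-2\cdot2=0$.

Let $i\geq1$. The $J'$-orbits in $Jx$ are those of $x$ and of the $S(a,0,0)x$ with $\val(a)=i$. Say that $Jx$ \emph{splits} if it is not a single $J'$-orbit. No orbit splits when $i\geq n$, so assume $i<n$. The group $J'$ contains $H_\infty$, and in particular the maps sending $v$ to
\begin{gather*}
\text{(A)}\ \ (v_1,v_2+cv_3,v_3,v_4),\qquad
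\text{(B)}\ \ (v_1+cv_3,v_2+cv_4,v_3,v_4),\\
\text{(C)}\ \ (v_1,rv_2,sv_3,rsv_4),
\end{gather*}
for $c\in\OF$ and $r,s\in\OF^\times$. It also contains the map adding $cv_2$ to $v_3$, for $c\in\p$. Using $H_\infty$ we can make $v_1=1$, and using this last map or (A) we can then make $v_2v_3=0$.

If $x=[1:y:0:z]$, then $S(a,0,0)x=[1:y+a:0:z]$. When $y\notin\p^i$, the orbit does not split, by (C). When $y\in\p^i$, the orbit contains $[1:0:0:z]$. So we need only consider
$$x=[1:0:y:z],\qquad S(a,0,0)x=[1:a:y:z-ay].$$

\emph{Case 1: $y\notin\p^{i+1}$.} By (A), the second point is $J'$-equivalent to $[1:0:y:z-ay]$. If $z\notin\p^iy$, the orbit does not split, by (C). Otherwise we may take $x=[1:0:\varpi^k:0]$ with $0\leq k\leq i$, and $Jx$ is the union of the $J'$-orbits of $x$ and $[1:0:\varpi^k:\varpi^{i+k}]$. These points coincide if $i+k\geq n$. If $i+k<n$ they are inequivalent, since $g_{41}+g_{43}\varpi^k\in\p^{i+k+1}$ for $g\in J'$.

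\emph{Case 2: $y\in\p^{i+1}$.} Using (C) and the elements $S(0,b,c)\in J$, we may take $x=[1:0:0:\varpi^k]$ with $0\leq k\leq\min(n,2i+1)$. Then $Jx$ is the union of the $J'$-orbits of $x$ and $[1:\varpi^i:0:\varpi^k]$. If $k\leq i$ these points are equivalent, by (B). If $k>i$ they are not, since $g_{21}+g_{24}\varpi^k\in\p^{i+1}$ for $g\in J'$.

In each case there are $\min(i+1,n-i)$ values of $k$ for which the orbit splits, always into two. These orbits are distinct. Indeed, throughout $Jx$ the third coordinate has valuation $k\leq i$ in Case 1. In Case 2 it lies in $\p^{i+1}$, and the fourth coordinate generates $\p^k$ modulo $\p^{\min(n,2i+1)}$. Now apply \eqref{eps}.
\end{proof}

\begin{lemma}\label{tree}
The number $s_n$ equals the number of triples of integers $l_0,l_1,l_2\geq0$ with $2l_0+l_1+l_2=n$, and
$$\sum_{n\geq0}b_nx^n=\frac{(1+x^2)(1+x+x^2)^2}{(1-x)^2(1-qx^4)}.$$
\end{lemma}

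\begin{proof}
For $[v]\in X$ put $u=(v_1,v_2)$, $u'=(v_3,-v_4)$ and $m=\min(\val(v_3),\val(v_4),n)$. The block diagonal elements of $H_0$ act by $(u,u')\mapsto(Au,\lambda Au')$, with $A\in\GL(2,\OF)$ and $\lambda\in\OF^\times$ arbitrary. The block unipotent elements fix $u'$ and add to $u$ an arbitrary vector of $\p^m\OF^2$. So $[v]\mapsto([u],[\varpi^{-m}u'])$ identifies the set of orbits of the normal subgroup $\{A=1\}$ of $H_0$, equivariantly for $\GL(2,\OF)$, with
$$\bigsqcup_{m=0}^n\PP^1(\OF/\p^m)\times\PP^1(\OF/\p^{n-m}),$$
where $\PP^1(\OF/\p^0)$ is a point.

In the tree of $\PGL(2,F)$, the sphere of radius $m$ about the standard vertex is $\PP^1(\OF/\p^m)$, and the set of ends is $\PP^1(F)$; see \cite[II.1]{Se}. The group is transitive on pairs consisting of a vertex and an end. Hence $s_n$ counts the $\PGL(2,F)$-orbits of triples of vertices $(y_0,y_1,y_2)$ with ${\rm dist}(y_0,y_1)+{\rm dist}(y_0,y_2)=n$, and $b_n$ counts the orbits of such triples together with an end.

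A triple spans a tripod, whose legs have lengths $l_0,l_1,l_2\geq0$ with $2l_0+l_1+l_2=n$. As $q+1\geq3$, the legs extend to three rays that meet only at the center. Since $\PGL(2,F)$ is triply transitive on ends, the lengths determine the orbit. This proves the first claim.

Let $k$ be the least of the three lengths, let $r,s$ be the other two, and put $l=r+s$. Place the three ends at $0,\infty,1$, with the leg of length $k$ pointing to $1$. The stabilizer of the triple is the image of the group of $\begin{bsmallmatrix}a&b\\c&d\end{bsmallmatrix}\in\GL(2,\OF)$ with $b\in\p^r$, $c\in\p^s$ and $a-d\in\p^k$. After a diagonal conjugation the conditions become $b\in\OF$, $c\in\p^l$ and $a-d\in\p^k$. We count the orbits of this group on the ends $[1:y]$, where it acts by $y\mapsto(c+dy)/(a+by)$.

If $l=0$ there is one orbit. If $l>0$, then $\PP^1(F)\setminus\p$ and $\p^l$ are orbits. An element $y$ of valuation $h$, with $0<h<l$, is multiplied by
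$$\frac da\cdot\frac{1+c/(dy)}{1+by/a},$$
and this factor runs over the units congruent to $1$ modulo $\p^{\min(k,h,l-h)}$. Let $a(\omega)$ denote the conductor exponent of a character $\omega$ of $\OF^\times$. In all cases the number of orbits is
$$\sum_{h=0}^l\#\{\omega:a(\omega)\leq\min(k,h,l-h)\}=\sum_{a(\omega)\leq k}\bigl(l+1-2a(\omega)\bigr).$$
Shortening each leg by $a(\omega)$ lowers $l$ by $2a(\omega)$ and $n$ by $4a(\omega)$. Therefore
$$\sum_{n\geq0}b_nx^n=\Bigl(\sum_\omega x^{4a(\omega)}\Bigr)
\sum_{l_0,l_1,l_2\geq0}\bigl(1+l_0+l_1+l_2-\min(l_0,l_1,l_2)\bigr)x^{2l_0+l_1+l_2}.$$
For $m\geq1$ there are $(q-1)q^{m-1}$ characters with $a(\omega)\leq m$, so the first factor is $(1-x^4)^2/(1-qx^4)$. Summing term by term, the second factor is
$$\frac{1}{(1-x^2)(1-x)^2}\left(1+\frac{x^2}{1-x^2}+\frac{2x}{1-x}-\frac{x^4}{1-x^4}\right)
=\frac{(1+x+x^2)^2}{(1-x^2)(1-x)^2(1-x^4)}.$$
The product is the stated function.
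\end{proof}

\subsection{Character computations}\label{characters}

This subsection concerns only the finite group $\bar G$. Let $B=P\cap Q=TU$ be the lower triangular Borel subgroup, with $T$ diagonal. The roots in $U$ are the short simple root $\alpha$, the long simple root $\beta$, and $\gamma=\alpha+\beta$, $\delta=2\alpha+\beta$. In terms of root subgroups,
$$N=U_\beta U_\gamma U_\delta,\qquad U_Q=U_\alpha U_\gamma U_\delta,\qquad U_{e_4}=U_\delta.$$
For a root $r$ let $T_r\subset T$ be its kernel. The symbol $\psi_r$ denotes a character of the group at hand that is nontrivial on $U_r$, and trivial on the diagonal part and the other root subgroups. Let $\psi=\psi_\alpha\psi_\beta$, a generic character of $ZU$. Each of the pairs $(\alpha,\beta)$ and $(\alpha,\gamma)$ identifies $T/Z$ with $\Fq^\times\times\Fq^\times$.

We use three standard facts. First, the $\psi$-eigenspace $\sigma_\psi$ has dimension $1$ if $\sigma$ is generic and $0$ otherwise \cite[Theorem 8.1.3]{Car}.

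Second, the generic cuspidal irreducible characters are the Deligne--Lusztig characters $R_{\mathcal T}^\theta$, with $\theta$ in general position and $\mathcal T$ one of the two maximal tori that are anisotropic modulo $Z$ \cite[\S\S7--10]{DL}:
\begin{align*}
\text{type I:}\quad&\mathcal T=\{y\in\mathbb F_{q^4}^\times:y^{q^2+1}\in\Fq\},&&\dim\sigma=(q^2-1)^2;\\
\text{type II:}\quad&\mathcal T=\{(y,z)\in\mathbb F_{q^2}^\times\times\mathbb F_{q^2}^\times:y^{q+1}=z^{q+1}\},&&\dim\sigma=(q-1)^2(q^2+1).
\end{align*}
These tori act by multiplication on $\mathbb F_{q^4}$ and on $\mathbb F_{q^2}\oplus\mathbb F_{q^2}$. In the notation of \cite{En} for even $q$ and \cite{Sh} for odd $q$, type I is $\chi_5(k)$ or $X_4(\Theta)$, and type II is $\chi_4(k,l)$ or $X_5(\Lambda,\omega)$.

Third, if $su$ is a Jordan decomposition and $C$ is the centralizer of $s$ in $\bar G$, then \cite[Theorem 4.2]{DL}
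\begin{equation}\label{DL}
R_{\mathcal T}^\theta(su)=\frac1{|C|}\sum_{h\in\bar G,\ h^{-1}sh\in\mathcal T}\theta(h^{-1}sh)\,\mathcal Q^C_{h\mathcal Th^{-1}}(u).
\end{equation}
Here $\mathcal Q$ is a Green function. When the derived group of $C$ is a product of copies of $\SL(2)$, it is a product with one factor for each copy. For our tori this factor is $1-q$ if the corresponding component of $u$ is trivial, and $1$ otherwise.

\begin{proof}[Proof of Proposition~\ref{finite}]
a) By cuspidality, $U_Q/U_\delta\cong\Fq^2$ acts on $\sigma^{U_\delta}$ through nontrivial characters. These form one $Q$-orbit, and the stabilizer of $\psi_\alpha$ is $T_\alpha U$. On the $\psi_\alpha$-eigenspace, $U_\beta$ again acts through nontrivial characters, since $\sigma^N=0$. The group $T_\alpha/Z$ permutes them simply transitively. Hence
\begin{equation}\label{kirillov}
\sigma^{U_\delta}\cong\Ind_{ZU}^Q\sigma_\psi .
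\end{equation}
This is zero if $\sigma$ is nongeneric, and every $U_w$ with $w\neq0$ is conjugate to $U_\delta$. The restriction of \eqref{kirillov} to $L$ is $\Ind_{ZU_\beta}^L\sigma_\psi$. It has no $L_1$-fixed vector, because $L_1$ is normal in $L$ and $\psi$ is nontrivial on $U_\beta\subset L_1$.

b) Put $\sigma'=(\C[P/M]-\mathbf 1)\otimes\eta$. We must show that $\dim\sigma^R=\dim(\sigma')^R$. If $R\supset N$ both sides vanish, since $N$ is transitive on $P/M$ and acts trivially on $\PP(\Lambda)$. Otherwise we may conjugate in $P$ so that $U_\delta\subset R\subset B$. It then suffices to identify the $U_\delta$-invariants of $\sigma$ and $\sigma'$ as representations of $B$. The group $Q$ has two Bruhat cells, so \eqref{kirillov} gives
$$\sigma^{U_\delta}|_B\cong\Ind_{ZU}^B\psi\oplus\Ind_{ZU_Q}^B\psi_\gamma.$$
Since $P/M\cong N$, the space $(\C[P/M]-\mathbf 1)^{U_\delta}$ has as a basis the nontrivial characters of $N/U_\delta$. They form two orbits under $TU_\alpha$, according to whether or not they are trivial on $U_\gamma$. Likewise $\eta|_B=\C[U_\alpha]-\mathbf 1$. Thus
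\begin{align*}
(\sigma')^{U_\delta}|_B&\cong\bigl(\Ind_{T_\beta U}^B\psi_\beta\oplus\Ind_{T_\gamma N}^B\psi_\gamma\bigr)\otimes\Ind_{T_\alpha U}^B\psi_\alpha\\
&\cong\Ind_{ZU}^B\psi\oplus\Ind_{ZN}^B\psi_\gamma,
\end{align*}
where we used $T_\alpha T_r=T$ and $T_\alpha\cap T_r=Z$ for $r=\beta,\gamma$. Finally, $\Ind_{U_Q}^U\psi_\gamma\cong\Ind_N^U\psi_\gamma$. Both are the irreducible representation of the Heisenberg group $U/U_\delta$ with central character $\psi_\gamma|_{U_\gamma}$.

c) By a), $U_\delta$ acts on $\sigma^{L_1}$ through nontrivial characters, and $L/ZL_1\cong\Fq^\times$ permutes these simply transitively. So $\dim\sigma^{L_1}=(q-1)\dim\sigma^L$, that is,
$$\sum_{g\in L_1}\trace\sigma(g)=q(q+1)(q-1)^2\dim\sigma^L.$$
The unipotent elements of $L_1$ make up $q+1$ conjugates of $U_\delta$, any two of which meet trivially. By \eqref{kirillov} we have $\dim\sigma^{U_\delta}=(q+1)(q-1)^2$. So these elements contribute
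$$q(q+1)\dim\sigma^{U_\delta}-q\dim\sigma=q\bigl((q^2-1)^2-\dim\sigma\bigr),$$
which is $0$ for type I and $2q^2(q-1)^2$ for type II.

Any other element of $L_1$ has eigenvalues $1,1,\zeta,\zeta^{-1}$ with $\zeta\neq1$. For type I its trace is zero by \eqref{DL}, because no nontrivial element of $\mathcal T$ has eigenvalue $1$. Hence $\sigma^L=0$.

For type II the trace is zero unless $\zeta^{q+1}=1$. In that case the conjugates of the semisimple part in $\mathcal T$ are $(\zeta^{\pm1},1)$ and $(1,\zeta^{\pm1})$. If $\zeta\neq-1$, there are $q(q-1)$ elements with these eigenvalues, each with Green function $1-q$. If $\zeta=-1$, the Green functions add up to $(1-q)\bigl((1-q)+(q^2-1)\bigr)$. Either way their sum is $-q(q-1)^2$. So the nonunipotent elements contribute
$$-q(q-1)^2\sum_{\zeta^{q+1}=1,\ \zeta\neq1}\bigl(\theta(\zeta,1)+\theta(1,\zeta)\bigr)=2q(q-1)^2.$$
Here both characters of $\zeta$ are nontrivial, since otherwise $\theta$ would be fixed by one of the reflections $(y,z)\mapsto(y^q,z)$, $(y,z)\mapsto(y,z^q)$. The total is $2q(q+1)(q-1)^2$, so $\dim\sigma^L=2$.
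\end{proof}

\section{Main result}

We can now prove the main theorem of \cite{Co}.

\begin{theorem}\label{main}
Suppose that the depth zero supercuspidal representation $\pi=\cInd_{ZK}^G(\sigma)$ is generic and has unramified central character, and let $n\geq1$.

a) If $\sigma$ has type I, that is, $\sigma=\chi_5(k)$ or $X_4(\Theta)$, then
$$\dim\pi^{\Kl{n}}=\frac{((q-1)c_n(q)+72)\,q^{\lfloor\frac{n-2}{4}\rfloor}-72}{(q-1)^2}-\frac{18(n+2)}{q-1}-n(n+3),$$
where
$$c_n(q)=\begin{cases}
q^2+36q+71&\text{if }n\equiv0\pmod4,\\
4q^2+50q+72&\text{if }n\equiv1\pmod4,\\
11q+61&\text{if }n\equiv2\pmod4,\\
22q+68&\text{if }n\equiv3\pmod4.
\end{cases}$$

b) If $\sigma$ has type II, that is, $\sigma=\chi_4(k,l)$ or $X_5(\Lambda,\omega)$, the dimension is larger by $2\lfloor\frac{n-1}{2}\rfloor$.

For either type, the dimension is $0$ when $n=0$ or $1$, and is a polynomial in $q$ of degree $\lfloor n/4\rfloor$ when $n\geq2$.
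\end{theorem}

\begin{proof}
Sorting the triples of Lemma~\ref{tree} by $i=l_0+l_1$ gives $s_{n-1}=\sum_{i=0}^{n-1}\min(i+1,n-i)$. So $\sum_i\eps(i,1)=2s_{n-1}-2$, by Lemma~\ref{boundary}. Moreover $s_n+s_{n-1}$ counts the pairs $l_1,l_2\geq0$ with $l_1+l_2\leq n$. Hence
$$2s_n+\sum_{i\geq0}\eps(i,1)=(n+1)(n+2)-2=n(n+3).$$
Substituting Lemma~\ref{wall} and Proposition~\ref{telescope} into \eqref{mackey}, we obtain
$$\dim\pi^{\Kl{n}}=b_n-n(n+3)+\left\lfloor\frac{n-1}{2}\right\rfloor\dim\sigma^L,$$
and $\dim\sigma^L$ is given by Proposition~\ref{finite}c). By Lemma~\ref{tree},
$$(1-qx^4)\sum_{n\geq0}b_nx^n=1+4x+11x^2+22x^3+37x^4+\sum_{n\geq5}18(n-2)x^n.$$
Thus $b_1,b_2,b_3,b_4$ are $4,\,11,\,22,\,q+37$, and $b_n=qb_{n-4}+18(n-2)$ for $n\geq5$. The sum of the first two terms in a) takes the same four initial values. It satisfies the same recursion, since $c_n(q)$ has period $4$ in $n$ and
$$\frac{72}{q-1}-\frac{18(n+2)-18q(n-2)}{q-1}=18(n-2).$$
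It therefore equals $b_n$, which proves a) and b). The last assertion follows from the initial values and the recursion, together with $\pi^K\subset\pi^{\Kl{}}=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Car} R.~W.~Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Cas} W.~Casselman, The restriction of a representation of $\GL_2(k)$ to $\GL_2(\OF)$, \emph{Math. Ann.} 206 (1973), 311--318.

\bibitem{Co} J.~Cohen, Klingen vectors for depth zero supercuspidals of $\GSp(4)$, arXiv:2310.09719.

\bibitem{Co2} J.~Cohen, Siegel vectors for nongeneric depth zero supercuspidals of $\GSp(4)$, arXiv:2411.04973.

\bibitem{DR} S.~DeBacker and M.~Reeder, Depth-zero supercuspidal $L$-packets and their stability, \emph{Ann. of Math.} 169 (2009), 795--901.

\bibitem{DL} P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

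\bibitem{En} H.~Enomoto, The characters of the finite symplectic group ${\rm Sp}(4,q)$, $q=2^f$, \emph{Osaka J. Math.} 9 (1972), 75--94.

\bibitem{Ge} S.~I.~Gelfand, Representations of the full linear group over a finite field, \emph{Math. USSR-Sb.} 12 (1970), 13--39.

\bibitem{MP} A.~Moy and G.~Prasad, Jacquet functors and unrefined minimal $K$-types, \emph{Comment. Math. Helv.} 71 (1996), 98--121.

\bibitem{Ne} M.~Nevins, On branching rules of depth-zero representations, arXiv:1302.5618.

\bibitem{RS} B.~Roberts and R.~Schmidt, \emph{Local Newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.

\bibitem{RSY} M.~Roy, R.~Schmidt and S.~Yi, Dimension formulas for Siegel modular forms of level $4$, arXiv:2207.02747.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} K.~Shinoda, The characters of the finite conformal symplectic group, ${\rm CSp}(4,q)$, \emph{Comm. Algebra} 10 (1982), 1369--1419.

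\bibitem{Yi} S.~Yi, Klingen $\p^2$ vectors for $\GSp(4)$, \emph{Ramanujan J.} 54 (2021), 511--554.

\end{thebibliography}

\end{document}
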